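\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\OG}{\mathcal{O}_{\Gamma}}

\begin{document}
\title{A Short Proof of Okayasu's Theorem \\ on the Boundary Algebras of \\
Amalgamated Free Product Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\footnotesize Okayasu attached a $C^\ast$-algebra $\OG$, given by generators
and relations, to certain free products $\Gamma$ amalgamated over a finite
group. He proved that it is isomorphic to both the full and the reduced crossed
product of the boundary action of $\Gamma$. We give a short proof from the
definitions, by writing down isometries which asymptotically intertwine a
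faithful representation of $\OG$ with a regular representation of the crossed
product. No inverse homomorphism is constructed, and no gauge action, uniqueness
theorem or amenability is used. Nuclearity of $\OG$ and Okayasu's uniqueness
theorem follow from the same construction.}
\end{abstract}

\section{Introduction}

In \cite{spi}, Spielberg found that the boundary actions of free products of
cyclic groups have Cuntz-Krieger algebras \cite{ck} as their crossed products.
Okayasu \cite{oka} extended this to $\Gamma=\ast_HG_i$, where $H$ is finite and
each of the finitely many factors is finite or equal to $\mathbb{Z}\times H$. He
defined a universal $C^\ast$-algebra $\OG$ by relations of Cuntz-Krieger type,
and his main theorem \cite[Theorem 5.3]{oka} states that
$$\OG\simeq C(\Omega)\rtimes\Gamma\simeq C(\Omega)\rtimes_r\Gamma,$$
where $\Omega$ is the space of infinite reduced words, or equivalently the
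hyperbolic boundary of $\Gamma$.

It is easy to map $\OG$ onto the two crossed products, so the issue is
injectivity. In \cite{oka} this takes two arguments. For the full crossed
product, an inverse is obtained by building a covariant representation of
$(C(\Omega),\Gamma)$ inside $\OG$. For the reduced one, a uniqueness theorem is
proved, which rests on the gauge action, the AF structure of its fixed-point
algebra, and a compression along an aperiodic word. Nuclearity needs a third
argument, a decomposition as a crossed product by an endomorphism.

The other proofs known to us rely on similar machinery. For the free group,
Robertson and Steger \cite{rs} pass to the reduced crossed product through
the theory of Cuntz-Krieger algebras. The theorem has been extended to graphs of
groups in \cite{oka2} and by Brownlowe, Mundey, Pask, Spielberg and Thomas
\cite{bmpst}. The latter reach the full crossed product through a groupoid.
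Passing from there to the reduced one takes amenability of the action together
with the theorems of Anantharaman-Delaroche \cite{ana} (see
\cite[Chapters 4 and 5]{bo}). Hasegawa \cite{has} proves an analogue for reduced
amalgamated free products of $C^\ast$-algebras. His argument is short, but it
obtains injectivity from the gauge-invariant uniqueness theorem \cite{kat},
whose proof contains the analysis of the fixed-point algebra.

Our purpose is to replace all of this by one computation. First we show that an
isometry $V_0$ between two representations of $\OG$, if it intertwines $H$ and
the range projections of the generators $S_g$, gives rise to isometries $V_n$
with $\pi(S_g)V_n=V_{n+1}S_g$. When their ranges are orthogonal,
$N^{-1/2}(V_1+\cdots+V_N)$ is an isometry which almost intertwines the two
representations. Next we observe that for a suitable regular representation of
the crossed product, $V_0$ is given by a one-line formula. This proves both
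isomorphisms at once. The proof occupies Sections 4 and 5, and apart from basic
facts on $C^\ast$-algebras it uses only the normal form theorem for amalgams.
Finally we deduce nuclearity and the uniqueness theorem, neither of which is
needed for the main theorem. We do not revisit the other topics of \cite{oka},
such as $K$-theory and KMS states.

The ingredients have known sources. The $V_n$ are variants of the homogeneous
components of Popescu's Poisson kernel \cite{pop} (see also \cite{ms},
\cite{sz2}), and the recursion defining them is modelled on the canonical shift
$a\mapsto\sum S_xaS_x^\ast$ of a Cuntz-Krieger algebra. The formula for $V_0$ is
Fell's absorption principle for the finite group $H$. The closest earlier
argument is the finite section method of Skalski and Zacharias
\cite[Lemma 1.1]{sz}, who average over the levels of a Fock module to approximate
the quotient map from a Toeplitz algebra onto a Cuntz-Pimsner algebra. What we
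add is that the construction can be run directly in a regular representation of
the crossed product, where it proves the isomorphism theorem.

\section{Preliminaries}

This section fixes notation and recalls the objects in the theorem. Let $H$ be a
finite group and let $(G_i)_{i\in I}$ be a finite family of groups containing
$H$, each of them finite or of the form
$\langle a_i\rangle\times H\simeq\mathbb{Z}\times H$. Let $\Gamma=\ast_HG_i$.

A {\it letter} is an element of $G_i\setminus H$ with $G_i$ finite, or of
$a_i^{\pm1}H$ with $G_i$ infinite. The letters form a finite union $\Gamma_1$ of
cosets $gH$. We fix a set $\Delta_1$ of representatives of these cosets which
contains all $a_i^{\pm1}$. Throughout, also in sums and unions,
$$g\in\Gamma_1,\qquad x,y\in\Delta_1,\qquad h,k\in H.$$
A word in the letters is {\it reduced} if no two adjacent letters lie in the same
finite factor or have their product in $H$. Multiplying letters on either side
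by elements of $H$ does not affect this property. Let $\Delta_n$ be the set of
reduced words of $n$ letters from $\Delta_1$. The normal form theorem
\cite[I.1.2]{ser} says that every $\gamma\in\Gamma$ is uniquely a product $wh$
with $w\in\Delta_n$, $n\geq0$, and $h\in H$. We write $|\gamma|=n$. Thus $|gx|=2$
exactly when $gx$ is reduced, and if $|gx|=1$ then $g$, $x$ and $gx$ are letters
of the same finite factor.

We assume that $\Gamma$ is infinite, so that every reduced word can be prolonged.
(For finite $\Gamma$ all three algebras in the theorem are zero.)

Let $\Omega\subset\Delta_1^{\mathbb{N}}$ be the compact space of infinite reduced
words. To multiply a normal form $x_1\cdots x_mh$ on the left by $g$, one
prefixes $g$, merges it with $x_1$, or cancels it against $x_1$, according as
$|gx_1|$ is $2$, $1$ or $0$, and then moves an element of $H$ to the right end.
Multiplication by an element of $H$ involves only the last step. In all cases
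the first $n$ letters of the result depend only on $x_1,\ldots,x_{n+1}$. Hence
the action of $\Gamma$ on $\Gamma/H=\bigcup_n\Delta_n$ extends, by letterwise
limits, to an action on $\Omega$ by homeomorphisms. This is the action considered
in \cite{oka}.

Let $\Omega(w)$ be the non-empty clopen set of words beginning with
$w\in\Delta_n$, and put $\Omega(xh)=\Omega(x)$. Then
$$h\Omega(g)=\Omega(hg),\qquad
g^{-1}\Omega(g)=\bigcup_{|gy|=2}\Omega(y).\eqno(\dag)$$
The first formula is clear. The second is deletion of the first letter when
$g=x$, and it follows for $g=xh$ by applying the first.

We write $\lambda_\gamma$ for the canonical unitaries of
$C(\Omega)\rtimes\Gamma$, so that
$\lambda_\gamma\chi_E\lambda_\gamma^\ast=\chi_{\gamma E}$ for clopen $E$. Every
unital representation $\rho$ of $C(\Omega)$ on a Hilbert space $\mathcal{K}$,
faithful or not, induces a {\it regular representation} on
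$l^2(\Gamma)\otimes\mathcal{K}$:
$$f(\delta_\gamma\otimes\xi)=\delta_\gamma\otimes\rho(f\circ\gamma)\xi,\qquad
\lambda_{\gamma'}(\delta_\gamma\otimes\xi)=\delta_{\gamma'\gamma}\otimes\xi.$$
The reduced crossed product $C(\Omega)\rtimes_r\Gamma$ is the quotient of
$C(\Omega)\rtimes\Gamma$ by the common kernel of the regular representations.

\begin{definition}[{\cite[Definition 4.1]{oka}}]
$\OG$ is the universal unital $C^\ast$-algebra generated by partial isometries
$S_g$ $(g\in\Gamma_1)$ and unitaries $U_h$ $(h\in H)$ such that, with
$P_g=S_gS_g^\ast$ and $Q_g=S_g^\ast S_g$,
$$S_{gh}=S_gU_h,\qquad S_{hg}=U_hS_g,\eqno(1)$$
$$Q_g=\sum_{|gy|=2}P_y,\eqno(2)$$
$$\sum_xP_x=1.\eqno(3)$$
\end{definition}

These are the relations (1), (3), $(3)'$ and (4) of \cite{oka}. The remaining
relation there says that $P_{gh}=P_g$ and that the $P_x$ are mutually orthogonal,
which follows from (1) and (3). Elements of greater length are represented by
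products: $S_w=S_{x_1}\cdots S_{x_n}$ for $w=x_1\cdots x_n\in\Delta_n$. We have
$$S_x^\ast S_y=\delta_{x,y}Q_x,\qquad U_hP_gU_h^\ast=P_{hg},\qquad
U_hU_k=U_{hk},\eqno(4)$$
where the last identity comes from $U_hU_kS_x=U_{hk}S_x$ and (3). By (2),
$S_xS_y=0$ unless $xy$ is reduced.

\section{A motivating example}

The idea is easiest to see for $\Gamma=\mathbb{F}_2$ and $H=\{e\}$. Nothing in
this section is used later. Let $\OG$ act on $\mathcal{K}$. Iterating (3) gives
$\sum_{w\in\Delta_n}S_wS_w^\ast=1$, so the maps
$$V_n:\mathcal{K}\to l^2(\mathbb{F}_2)\otimes\mathcal{K},\qquad
V_n\xi=\sum_{w\in\Delta_n}\delta_w\otimes S_w^\ast\xi\qquad(n\geq1)$$
are isometries. They are supported on different spheres, so their ranges are
orthogonal. Let $T_x$ send $\delta_w$ to $\delta_{xw}$ if $xw$ is reduced, and to
$0$ otherwise. Then $(T_x\otimes1)V_n=V_{n+1}S_x$. Thus the abstract generator
$S_x$ is carried to a concrete translation operator, at the cost of raising $n$
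by one. This cost becomes negligible when we average over many values of $n$.

\section{Intertwiners between representations of $\OG$}

From now on we regard $\OG$ as a unital subalgebra of
$\mathcal{B}(\mathcal{K})$, with $\mathcal{K}$ separable. Let $\pi$ be a unital
representation of $\OG$ on a Hilbert space $\mathcal{L}$. We denote images under
$\pi$ by small letters: $s_g,s_w,u_h,p_g,q_g$. Call an isometry
$V:\mathcal{K}\to\mathcal{L}$ {\it admissible} if
$$p_xV=VP_x\quad\mbox{and}\quad u_hV=VU_h\qquad\mbox{for all}\ x,h.$$
For such a $V$ we define
$$V_0=V,\qquad V_{n+1}=\sum_xs_xV_nS_x^\ast.$$

\begin{lemma}\label{shift}
Every $V_n$ is an admissible isometry, and for $m,n\geq0$,
$$V_{n+1}S_g=s_gV_n,\qquad s_g^\ast V_{n+1}=V_nS_g^\ast,\eqno(5)$$
$$V_{m+1}^\ast V_{n+1}=\sum_xS_xV_m^\ast V_nS_x^\ast.\eqno(6)$$
\end{lemma}
{\it Proof.}
We use induction on $n$. If $V_n$ is an admissible isometry, then
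$q_xV_n=V_nQ_x$ by (2), so (4) gives
$$V_{n+1}S_x=s_xV_nQ_x=s_xV_n,\qquad
s_x^\ast V_{n+1}=q_xV_nS_x^\ast=V_nS_x^\ast.$$
Multiplying by $U_h$ on the right and by $u_h^\ast$ on the left, respectively, we
get (5) for $g=xh$. Since $V_{m+1}^\ast=\sum_xS_xV_m^\ast s_x^\ast$, (5) implies
(6), and the case $m=n$ shows that $V_{n+1}$ is an isometry. It is admissible
because, by (5),
$$p_xV_{n+1}=s_xV_nS_x^\ast=V_{n+1}P_x,$$
$$u_hV_{n+1}=\sum_xs_{hx}V_nS_x^\ast=V_{n+1}\sum_xS_{hx}S_x^\ast=V_{n+1}U_h.$$
\hfill $\Box$

\begin{proposition}\label{average}
Suppose that for every $N\geq1$ there is an admissible isometry $V$ with
$V^\ast s_wV=0$ for all $w\in\Delta_1\cup\cdots\cup\Delta_N$. Then the operators
$W_N=N^{-1/2}(V_1+\cdots+V_N)$ are isometries, and
$$\lim_{N\to\infty}\|W_N^\ast\pi(a)W_N-a\|=0\qquad\mbox{for all}\ a\in\OG.$$
In particular, $\pi$ is faithful.
\end{proposition}
{\it Proof.}
Since $V_n=\sum_{w\in\Delta_n}s_wVS_w^\ast$, we have $V_0^\ast V_n=0$ for
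$1\leq n\leq N$. By (6), $V_m^\ast V_n=0$ for $0\leq m<n\leq N$, so $W_N$ is an
isometry. We have $u_hW_N=W_NU_h$, and by (5),
$$s_gW_N-W_NS_g=\frac{(V_{N+1}-V_1)S_g}{\sqrt N},\qquad
s_g^\ast W_N-W_NS_g^\ast=\frac{(V_0-V_N)S_g^\ast}{\sqrt N}.$$
Both have norm at most $2/\sqrt N$. The elements $a$ with
$\|\pi(a)W_N-W_Na\|\to0$ therefore form a closed subalgebra containing all
$U_h$, $S_g$ and $S_g^\ast$, which must be $\OG$. Now multiply on the left by
$W_N^\ast$. \hfill $\Box$

\section{$\OG$ as a crossed product algebra}

We can now prove Okayasu's main theorem.

\begin{theorem}\label{main}
The assignment $S_g\mapsto\chi_{\Omega(g)}\lambda_g$, $U_h\mapsto\lambda_h$ and
the canonical quotient map give isomorphisms
$$\OG\simeq C(\Omega)\rtimes\Gamma\simeq C(\Omega)\rtimes_r\Gamma.$$
\end{theorem}
{\it Proof.}
The element $t_g=\chi_{\Omega(g)}\lambda_g$ is a partial isometry with range
projection $\chi_{\Omega(g)}$ and initial projection $\chi_{g^{-1}\Omega(g)}$. So
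the family $\{t_g,\lambda_h\}$ satisfies (1) and (2) by $(\dag)$, and it
satisfies (3) because the sets $\Omega(x)$ partition $\Omega$. We obtain a
$\ast$-homomorphism $\varphi:\OG\to C(\Omega)\rtimes\Gamma$.

We first check that $\varphi$ is surjective. We have
$$\lambda_g\chi_{\Omega(x)}=\lambda_{gx}t_x^\ast=
\left\{\begin{array}{ll}
\varphi(S_gP_x) & \mbox{if}\ |gx|=2,\\
\varphi(S_{gx}S_x^\ast) & \mbox{if}\ |gx|=1,\\
\varphi(U_{gx}S_x^\ast) & \mbox{if}\ |gx|=0,
\end{array}\right.$$
because $P_x\leq Q_g$ in the first case and $Q_{gx}=Q_x$ in the second. Summing
over $x$, we see that the image of $\varphi$ contains every $\lambda_g$, hence
every $\lambda_\gamma$. It then contains the characteristic function of each
cylinder $\Omega(x_1\cdots x_n)=x_1\cdots x_{n-1}\Omega(x_n)$, hence all of
$C(\Omega)$.

For injectivity, choose any points $\omega_x\in\Omega(x)$ and define a unital
representation of $C(\Omega)$ on $\mathcal{K}$ by
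$$\rho(f)=\sum_xf(\omega_x)P_x.$$
Note that $\rho(\chi_{\Omega(g)})=P_g$. Let $\pi$ be $\varphi$ followed by the
regular representation induced by $\rho$, and define an isometry
$$V:\mathcal{K}\to l^2(\Gamma)\otimes\mathcal{K},\qquad
V\xi=|H|^{-1/2}\sum_h\delta_h\otimes U_h^\ast\xi.$$
Replacing $h$ by $k^{-1}h$ in the sum gives $u_kV=VU_k$. On
$\delta_h\otimes\mathcal{K}$ the projection $p_x$ acts as
$\rho(\chi_{h^{-1}\Omega(x)})=P_{h^{-1}x}=U_h^\ast P_xU_h$, whence $p_xV=VP_x$. So
$V$ is admissible. If $w$ is a non-empty reduced word, then $s_w$ maps
$l^2(H)\otimes\mathcal{K}$ into $l^2(wH)\otimes\mathcal{K}$ and $wH\ne H$, so
$V^\ast s_wV=0$. By Proposition \ref{average}, $\pi$ is faithful. Since $\pi$
factors through the two surjections
$$\OG\longrightarrow C(\Omega)\rtimes\Gamma\longrightarrow
C(\Omega)\rtimes_r\Gamma,$$
both of them are isomorphisms. \hfill $\Box$

\medskip

{\bf Remark \quad} No aperiodicity was used. Hence the theorem also covers the
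amalgam of two factors in which $H$ has index two, a case excluded in \cite{oka}.

\section{Nuclearity and uniqueness of $\OG$}

The proof above already contains completely positive approximations of $\OG$. We
thus recover \cite[Proposition 6.1]{oka}, as far as nuclearity is concerned.

\begin{corollary}
$\OG$ is nuclear.
\end{corollary}
{\it Proof.}
Take $\pi$ and $V$ from the proof of Theorem \ref{main}, and write operators as
matrices with respect to the basis $(\delta_\gamma)$. All entries of $\pi(a)$ lie
in the finite-dimensional algebra $D={\rm span}\{P_x\}$. The isometry $W_N$ is a
column with entries in $\OG$, supported on the finite set
$F=\{\gamma\mid|\gamma|\leq N\}$. So $a\mapsto W_N^\ast\pi(a)W_N$ is a composition
of unital completely positive maps $\OG\to M_F(D)\to\OG$, the first being
compression of $\pi$ to $l^2(F)\otimes\mathcal{K}$. These compositions converge
pointwise to the identity by Proposition \ref{average}. \hfill $\Box$

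\medskip

In particular, the subalgebra $C_r^\ast(\Gamma)$ is exact. Moreover, an action of
a discrete group on a compact space is amenable if its reduced crossed product is
nuclear \cite[Th\'eor\`eme 4.5]{ana}. As in \cite{oka}, this gives Adams' theorem
\cite{ada} for $\Gamma$, since $\Omega$ is the hyperbolic boundary (see the
appendix).

We next show that the uniqueness theorem \cite[Theorem 4.7]{oka} is another case
of Proposition \ref{average}. Here aperiodic words are needed, as in \cite{ck},
and the virtually cyclic case $|\Delta_1|=2$ has to be left out. We discard any
factors equal to $H$, and put $p^{(i)}=\sum_{x\in G_i}p_x$. This projection
commutes with every $u_h$.

\begin{theorem}
Assume that $|\Delta_1|\geq3$. Let $\pi$ be a unital representation of $\OG$ such
that $C^\ast(p^{(i)}u_h\mid h\in H)\simeq C^\ast(H)$ for every $i\in I$. Then
$\pi$ is faithful.
\end{theorem}
{\it Proof.}
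We identify $\OG$ with $C(\Omega)\rtimes\Gamma$, so that
$S_w=\chi_{\Omega(w)}\lambda_w$. Let $\sigma$ be the shift on $\Omega$. It maps
$H$-orbits into $H$-orbits, and $\sigma^n$ agrees with $w^{-1}$ on $\Omega(w)$ for
$w\in\Delta_n$.

For given $n\geq1$ and $h$, a solution of $\sigma^n\omega=h\omega$ is determined
by its first $n$ letters, so only countably many points solve such an equation.
Each $\Omega(x)$ is uncountable: since $|\Delta_1|\geq3$, one of any two adjacent
letters in a reduced word has at least two possible successors. We may therefore
choose points $\omega_x\in\Omega(x)$ which solve no such equation and lie in
distinct $\Gamma$-orbits. The finite set $Z=\bigcup_xH\omega_x$ then satisfies
$\sigma^nZ\cap Z=\emptyset$ for all $n\geq1$.

Fix $N$. Let $E$ be the $H$-invariant clopen set of words which share their first
$m$ letters with a point of $Z$, where $m\geq1$ is so large that
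$\sigma^nE\cap E=\emptyset$ for $1\leq n\leq N$. The projection $r=\pi(\chi_E)$
commutes with all $p_x$ and $u_h$, and $rs_wr=0$ for
$w\in\Delta_1\cup\cdots\cup\Delta_N$.

We claim that $a\mapsto\pi(a)r$ is faithful on the finite-dimensional
$C^\ast$-algebra $A={\rm span}\{U_hP_x\}$. For $v,v'\in\Delta_m$ we have
$s_{v'}^\ast s_v=\delta_{v,v'}q_y$, where $y$ is the last letter of $v$. There are
at least two factors, so $q_y\geq p^{(i)}$ for some $i$, and the $p^{(i)}u_k$
$(k\in H)$ are linearly independent by hypothesis. Hence the operators $s_vu_k$
$(v\in\Delta_m,\ k\in H)$ are linearly independent. Now let
$a=\sum c_{h,x}U_hP_x$ satisfy $\pi(a)r=0$. Fix $x$ and let $w$ consist of the
first $m$ letters of $\omega_x$. Then
$$0=\pi(a)rs_w=\sum_hc_{h,x}u_hs_w.$$
By (1), $u_hs_w=s_vu_k$, where $vk$ is the normal form of $hw$. Distinct $h$ give
distinct pairs $(v,k)$, so all $c_{h,x}$ vanish, as claimed.

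A separable unital representation of a finite-dimensional $C^\ast$-algebra is
contained in the infinite multiple of any faithful one. So there is an isometry
$V:\mathcal{K}\to(r\mathcal{L})^{\oplus\infty}$ intertwining the two actions of
$A$. It is admissible for $\pi^{\oplus\infty}$, and
$V^\ast s_w^{\oplus\infty}V=0$ for $w\in\Delta_1\cup\cdots\cup\Delta_N$. By
Proposition \ref{average}, $\pi^{\oplus\infty}$ is faithful, and hence so is
$\pi$. \hfill $\Box$

\section{Appendix}

{\bf The hyperbolic boundary \quad} For completeness we recall why $\Omega$ may be
replaced by $\partial\Gamma$ in Theorem \ref{main}; see \cite{gh} for the
definitions. The word length for the generating set $\Gamma_1\cup H$ equals
$|\cdot|$, except that it is $1$ on $H\setminus\{e\}$. Let $c(\gamma,\gamma')$ be
the number of initial letters common to the normal forms of $\gamma$ and
$\gamma'$. These letters cancel in $\gamma^{-1}\gamma'$, and after that at most
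one pair of letters merges. Thus
$$|\gamma|+|\gamma'|-|\gamma^{-1}\gamma'|-2c(\gamma,\gamma')\in\{0,1\},$$
so the Gromov product at $e$ differs from $c$ by a bounded amount. Since
$c(\gamma,\gamma'')\geq\min\{c(\gamma,\gamma'),c(\gamma',\gamma'')\}$, the group
$\Gamma$ is hyperbolic. A sequence converges to infinity exactly when its normal
forms converge letterwise to a point of $\Omega$, and two such sequences are
equivalent exactly when their limits agree. Under the resulting bijection
$\partial\Gamma\to\Omega$, the neighborhoods defined by the Gromov product and the
cylinders give the same topology. Both actions are limits of left
multiplication, so the bijection is equivariant.

\end{document}
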